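# Community Detection from Unaligned Correlated Graphs: When a Second Graph Beats the Kesten–Stigum Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weak recovery of two communities from a pair of correlated stochastic block models with constant average degree and an unknown vertex correspondence. Gaudio, Rácz, and Sridhar (COLT 2022) conjectured that the second graph lowers the Kesten–Stigum threshold. We determine exactly when this is true: the threshold decreases if and only if the intersection of the two graphs has average degree greater than one. We also give a polynomial-time algorithm that goes below the Kesten–Stigum threshold. It applies when the edge correlation satisfies $s^2>\alpha\approx0.338$, where $\alpha$ is Otter's constant, and the average degree is a large constant. As the degree grows, it attains the threshold that would hold if the correspondence were known. The algorithm follows the strategy of Chai and Rácz (NeurIPS 2024), who match the graphs using approximately centered tree counts and then merge them. Their centering uses estimated communities. In our regime neither graph alone provides such an estimate, and we show that none is needed.

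## 1 Introduction

Several networks are often observed on one population, with no record of which vertex in one corresponds to which vertex in another. Rácz and Sridhar [RS21] showed that such data can still improve community recovery, because the correspondence can be learned from the graphs. The threshold for *exact* recovery from correlated stochastic block models (SBMs) was found in [GRS22, RZ24], and Chai and Rácz [CR24] gave an efficient algorithm. These results concern logarithmic average degree.

At constant average degree, the basic question is whether the communities can be estimated better than by guessing. For one graph, the answer is given by the Kesten–Stigum (KS) threshold [DKMZ11, Mas14, MNS15, MNS18]. In the discussion of their results, Gaudio, Rácz, and Sridhar [GRS22] conjectured that a second correlated graph lowers this threshold too. The difficulty is that a positive fraction of the vertices can never be matched in this regime, and that neither graph alone gives a nontrivial estimate of the communities.

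We settle this conjecture. It is true when the intersection graph is supercritical and false otherwise. Above Otter's threshold and at large constant degree, we also obtain asymptotically the largest possible improvement in polynomial time.

### 1.1 Models and problems

**Correlated SBMs.** Fix $\lambda>0$ and $\varepsilon,s\in(0,1)$, all known. The labels $\sigma_1,\dots,\sigma_n\in\{\pm1\}$ are independent and uniform. Given the labels, the parent graph $G\sim\mathrm{SBM}(\lambda,\varepsilon)$ contains each pair $uv$ independently with probability $\lambda(1+\varepsilon\sigma_u\sigma_v)/n$.

The graphs $G_1$ and $G_2'$ are obtained by two independent subsamplings of $G$, each keeping every edge with probability $s$. We observe $G_1$ and $G_2$, where $G_2$ is $G_2'$ relabeled by a hidden uniform permutation $\pi$. Put
$$\mu=\lambda s,\qquad c=\lambda s^2,\qquad \nu=\mu-c,\qquad d=\mu+\nu=\lambda(2s-s^2).$$
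Each observed graph has average degree $\mu$. The intersection graph $C=G_1\cap G_2'$ has average degree $c$, and the union graph $U=G_1\cup G_2'$ has average degree $d$. All of them are SBMs with the same $\varepsilon$.

**Weak recovery.** An estimator $\hat\sigma\in\{\pm1\}^n$, possibly randomized, achieves *weak recovery* if
$$\liminf_{n\to\infty}\ \mathbb E|\langle\hat\sigma,\sigma\rangle|/n>0.$$
Weak recovery is *impossible* if this expectation tends to zero for every estimator. From $G_1$ alone, it is possible exactly when $\mu\varepsilon^2>1$. If $\pi$ is known, it is possible exactly when $d\varepsilon^2>1$. We study the range between these two thresholds.

### 1.2 Main results: efficient community detection

**Theorem 1.1.** *Fix $s\in(0,1)$ and $\eta>0$. There is $\lambda_0(s,\eta)$ such that the following holds whenever $\lambda\ge\lambda_0$ and $\lambda(2s-s^2)\varepsilon^2\ge1+\eta$.*

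*(a) **(Efficient recovery)** If $s^2>\alpha$, a polynomial-time algorithm achieves weak recovery from $(G_1,G_2)$.*

*(b) **(Recovery at every correlation)** For any $s$, some estimator achieves weak recovery from $(G_1,G_2)$.*

**Tightness.** For every $\lambda$, weak recovery is impossible when $d\varepsilon^2\le1$. Indeed, $(G_1,G_2)$ can be generated from $U$ using randomness independent of $\sigma$, and $U\sim\mathrm{SBM}(d,\varepsilon)$. Thus, at large degree, the second graph lowers the required value of $\varepsilon^2$ by the factor $2-s$, and no larger factor is possible.

**Main challenge.** The algorithm of [CR24] estimates the communities in each graph, uses the estimates to center tree counts, and shows that the centering errors are tolerable. Below the KS threshold, the first step is impossible. We instead center with the average edge density, which is wrong for *every* pair of vertices. This is harmless because our counts depend only on small unlabeled neighborhoods, whose asymptotic law does not involve $\varepsilon$. The resulting matching is partial and depends on the data, so the final recovery step must be robust.

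### 1.3 Main results: when does the second graph help?

The next theorem holds at every average degree and every correlation.

**Theorem 1.2.** *Fix $\lambda>0$ and $s\in(0,1)$.*

*(a) **(No improvement)** If $\lambda s^2\le1$, then weak recovery from $(G_1,G_2)$ is possible when $\lambda s\varepsilon^2>1$ and impossible when $\lambda s\varepsilon^2\le1$.*

*(b) **(Strict improvement)** If $\lambda s^2>1$, there is $\delta_0(\lambda,s)>0$ such that weak recovery from $(G_1,G_2)$ is possible whenever $\lambda s\varepsilon^2>1-\delta_0$.*

For example, take $\lambda=20$, $s=0.2$, and $\varepsilon^2=0.2$. Then $d\varepsilon^2=1.44$, so the aligned pair is well above its threshold. However, $\lambda s^2=\mu\varepsilon^2=0.8$, so weak recovery from the unaligned pair is impossible.

### 1.4 Related work

**Graph matching.** Matching by centered tree counts at Otter's threshold is due to Mao, Wu, Xu, and Yu [MWXY23], and was extended to SBMs in [CR24]. Ganassali, Massoulié, and Semerjian [GMS24] developed the corresponding orthogonal polynomials on Galton–Watson trees and showed that tree correlation tests succeed above this threshold at large degree. See [CWY26] for recent fast algorithms.

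Our matching step is assembled from these ideas, the recursive tree matching of [GM20], and the three-branch rule of [GLM24]. We give a full proof because the Erdős–Rényi theorems do not apply directly to our model.

Information-theoretic matching through dense common subgraphs is due to Ding and Du [DD23, Du25], and Vassaux [Vas26] treats sparse inhomogeneous models. Ganassali, Massoulié, and Lelarge [GML21] showed that small components of the intersection graph obstruct matching. That obstruction motivates our proof of Theorem 1.2(a).

**Community detection from several graphs.** Results for multilayer models, such as [MN23], assume that the layers are aligned. For unaligned sparse SBMs, Chen, Ding, Gong, and Li [CDGL24, CDGL25] study hypothesis testing. To our knowledge, no earlier work recovers communities from unaligned graphs below the KS threshold, or shows that a second graph can leave this threshold unchanged.

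Our last algorithmic step uses the semidefinite program analyzed by Montanari and Sen [MS16]. Its robustness to corrupted vertices was exploited in [DdHS23]. Selecting an estimate using held-out edges also appears in [MS16].

### 1.5 Discussion and future work

**The threshold at fixed degree.** For $c>1$ we do not locate the threshold exactly. Our estimator for Theorem 1.2(b) also takes superpolynomial time.

**Information-computation gap.** When $s^2<\alpha$ and $\mu\varepsilon^2<1$, low-degree polynomials cannot distinguish our model from two independent Erdős–Rényi graphs [CDGL24]. This suggests that the Otter condition in Theorem 1.1(a) is necessary, but we do not prove it. Theorem 1.1(b) would then give a computational gap with only two communities.

**More graphs and more communities.** It would be interesting to find the analogue of Theorem 1.2 in both settings.

### 1.6 Organization

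Section 2 describes the algorithms and reduces the theorems to five propositions. Section 3 collects standard facts. Sections 4–8 prove the propositions in order.

### 1.7 Notation

In the analysis we relabel $G_2$ so that $\pi$ is the identity. Write $E_1=G_1\setminus C$ and $E_2=G_2\setminus C$. Let $e_C(S)$ be the number of edges of $C$ inside $S$. For a rooted tree $t$, let $t_w$ be the subtree at $w$, and let $\mathrm{aut}(t)$ be its number of rooted automorphisms.

We write $\mathrm{GW}(\mu)$ for the Poisson Galton–Watson tree. In the *broadcast process* on a tree, the root has a uniform label, and each child independently copies its parent's label with probability $(1+\varepsilon)/2$ and flips it otherwise.

"Whp" means with probability $1-o(1)$ as $n\to\infty$. For random quantities, $o(\cdot)$ is meant in probability.

## 2 Proof overview and proofs of Theorems 1.1 and 1.2

### 2.1 Centered tree counts

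Let $g_\bullet=1$ for the one-vertex tree. If the children of the root of $T$ carry the subtrees $T_1,\dots,T_j$, define
$$g_T(t)=\sum_{J\subseteq[j]}\ \prod_{i\notin J}\big(-\mu\mathbf 1\{T_i=\bullet\}\big)\sum_{(w_i)_{i\in J}}\ \prod_{i\in J}g_{T_i}(t_{w_i}).\tag{2.1}$$
The inner sum runs over distinct children $w_i$ of the root of $t$. This is the analogue, on a Poisson tree, of the signed count of $T$ in an adjacency matrix centered by $\mu/n$.

Suppose $s^2>\alpha$. Let $\mathcal T$ be the set of unlabeled rooted trees with $k$ edges, and let $K=|\mathcal T|$. Otter's theorem [Ott48] gives $K=(\alpha+o(1))^{-k}$. Choose the least $k$ with
$$Ks^{2k+2}\ge\log^3\mu.\tag{2.2}$$
Then $k=O(\log\log\mu)$, and both $K$ and $s^{-k}$ are polylogarithmic in $\mu$. For $T\in\mathcal T$, set
$$f_T=\frac{g_T}{\sqrt{\mathrm{aut}(T)\mu^k}},\qquad h_T=f_T\mathbf 1\{|f_T|\le\mu^{1/4}\},\qquad X_T(t)=\frac{\sum_w h_T(t_w)-\mu\,\mathbb Eh_T}{\sqrt\mu}.$$
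Here $w$ runs over the children of the root. The expectation is under $\mathrm{GW}(\mu)$ and is a constant depending only on $\lambda$ and $s$. We call $X(t)\in\mathbb R^{\mathcal T}$ the *signature* of $t$.

A pair $(t,t')$ *passes level* $0$ if
$$\langle X(t),X(t')\rangle\ge Ks^{k+1}/2.$$
It *passes level* $j+1$ if there are three distinct root children $w_1,w_2,w_3$ in $t$ and three distinct root children $w_1',w_2',w_3'$ in $t'$ such that each $(t_{w_i},t'_{w_i'})$ passes level $j$. Level $j$ depends only on the first $j+k+1$ generations.

### 2.2 Algorithm overview

For a symmetric matrix $M$, write
$$\mathrm{SDP}(M)=\max\{\langle M,P\rangle:P\succeq0,\ P_{uu}=1\text{ for all }u\}.$$
Let $j_n=\lceil\log_3(3\log n)\rceil$ and $\ell=j_n+k+2$.

**Algorithm 1.** If $\mu\varepsilon^2>1$, run a single-graph algorithm. If either graph has a degree above $\log n$, output arbitrary labels. Otherwise:

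1. Accept $(u,v)$ if the radius-$\ell$ balls of $u$ in $G_1$ and of $v$ in $G_2$ are trees that pass level $j_n+1$.
2. Let $\hat I$ be the set of $u$ with an accepted partner, and let $\hat\pi(u)$ be any such partner.
3. Form the graph $\hat U$ on $\hat I$ by joining $u$ and $v$ if $uv\in G_1$ or $\hat\pi(u)\hat\pi(v)\in G_2$.
4. Let $\hat M$ equal $\hat U-\frac dn\mathbf 1\mathbf 1^\top$ on $\hat I\times\hat I$ and zero elsewhere. Solve $\mathrm{SDP}(\hat M)$ within additive error $1$, obtaining $\hat P$.
5. Output the signs of a sample from $N(0,\hat P)$.

**Proposition 2.1 (Efficient partial matching).** *Fix $s^2>\alpha$ and $\xi>0$. For all sufficiently large $\lambda$ and every $\varepsilon$, Steps 1–3 run in polynomial time, $\mathbb E|\hat I|\ge(1-\xi)n$ for large $n$, and $\hat U$ differs from $U[\hat I]$ in $o(n)$ edges.*

**Proposition 2.2 (Recovery from a partial union).** *Fix $\eta>0$. There are $\xi,b,d_0>0$ such that the following holds whp when $d\ge d_0$ and $1+\eta\le d\varepsilon^2\le2$. For every $\hat I$ of size at least $(1-\xi)n$ and every $\hat U$ differing from $U[\hat I]$ in $o(n)$ edges, Steps 4–5 give $\mathbb E[\langle\hat\sigma,\sigma\rangle^2\mid\hat P,\sigma]\ge bn^2$.*

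**Matching without a time limit.** For a partial injection $\phi$ on $[n]$, let $e(\phi)$ count the edges of $G_1$ that $\phi$ maps to edges of $G_2$. For $\gamma>0$, consider
$$\max_\phi\ \big\{e(\phi)-(1+\gamma)|\mathrm{dom}\,\phi|\big\}.\tag{2.3}$$
Restricting to correct maps amounts to maximizing $F_\gamma(S)=e_C(S)-(1+\gamma)|S|$.

**Proposition 2.3 (Matching the dense part).** *Fix $\gamma_0>0$. Uniformly over $\gamma\ge\gamma_0$, every maximizer of (2.3) maps only $o(n)$ vertices incorrectly. Its set $S$ of correctly mapped vertices satisfies $F_\gamma(S)\ge\max F_\gamma-o(n)$.*

When $c>1$, this matches a positive fraction of the vertices. The edges of $E_2$ among them increase the branching rate of $G_1$, so that a few known labels can be amplified. We guess those labels and test each guess on held-out edges.

**Proposition 2.4 (Strict improvement).** *If $c>1$, there is $\delta_0(\lambda,s)>0$ such that weak recovery is possible when $1-\delta_0<\mu\varepsilon^2\le1$.*

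When $c\le1$, the graph $G_2$ can essentially be simulated from $o(n)$ bits of side information. That is too little to help below the KS threshold.

**Proposition 2.5 (Impossibility).** *If $c\le1$ and $\mu\varepsilon^2\le1$, weak recovery is imp.*

Here "imp." stands for impossible in the sense of Section 1.1.

### 2.3 Putting things together

*Proof of Theorem 1.1.* By Fact 3.1 below, we may assume $\mu\varepsilon^2\le1$. Then $d\varepsilon^2\le2$. Take $\xi$ from Proposition 2.2.

For (a), apply Proposition 2.1 with $\xi/2$. By Markov's inequality, $|\hat I|\ge(1-\xi)n$ with probability at least $1/2$. Proposition 2.2 gives weak recovery.

For (b), solve (2.3) with $\gamma=1$. Comparing $S$ with $[n]$ in Proposition 2.3 shows that at most $2|S^c|+o(n)$ edges of $C$ touch $S^c$.

For large $\lambda$ we have $\varepsilon\le1/2$. Given $\sigma$, the expected number of edges of $C$ touching a fixed set $B$ is then at least $c|B|/5$. By Chernoff's bound, this number is below $c|B|/10$ with probability at most $e^{-c|B|/40}$. If $c\ge40/\xi$, a union bound over all $B$ with $|B|\ge\xi n$ therefore gives $|S^c|<\xi n$ whp.

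Use the maximizer as $\hat\pi$ in Step 3. It errs on $o(n)$ vertices, which affects $o(n)$ edges by (N3) below. Proposition 2.2 applies again. ∎

*Proof of Theorem 1.2.* Combine Propositions 2.4 and 2.5 with Fact 3.1. ∎

## 3 Preliminaries

### 3.1 Tail bounds and nice events

Let $Y$ be a sum of independent centered variables bounded by $b$, or a centered compound Poisson variable with jumps bounded by $b$. If its variance is at most $v$, Bernstein's inequality gives
$$\mathbb P(|Y|\ge y)\le2\exp\!\Big(-\frac{y^2}{2v+2by/3}\Big).$$

We use the following standard properties.

- **(N1)** Whp $|\sum_u\sigma_u|\le n^{3/4}$.
- **(N2)** Whp every degree in $U$ is at most $\log n$. Balls of radius $O(\log\log n)$ then have $n^{o(1)}$ vertices.
- **(N3)** For fixed $r$, the number of walks of length at most $r$ in $U$ from a given vertex has bounded second moment. By Cauchy–Schwarz, any $o(n)$ vertices touch $o(n)$ edges and have $o(n)$ vertices within distance $r$.

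Condition on labels satisfying (N1), and explore $U$ from a vertex. While at most $n^{o(1)}$ vertices have been exposed, the numbers of new $C$-, $E_1$-, and $E_2$-neighbors of the current vertex are within $O(n^{-1/4})$ in total variation of independent Poisson variables with means $c,\nu,\nu$. This holds for either label of that vertex.

Thus a ball of radius $O(\log\log n)$ can be coupled whp with the corresponding Poisson tree. On a ball of fixed radius, the labels converge to the broadcast process.

### 3.2 Results on block models and trees

**Fact 3.1** ([Mas14, MNS15, MNS18]). *For $\mathrm{SBM}(\mu,\varepsilon)$, weak recovery is possible in polynomial time if $\mu\varepsilon^2>1$, and impossible if $\mu\varepsilon^2\le1$. If $\mu\varepsilon^2<1$, the graph is mutually contiguous with $G(n,\mu/n)$.*

**Fact 3.2** ([EKPS00]). *For the broadcast process on a finite tree with root $o$, and the set $L$ of vertices at depth $r$,*
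$$\big(\mathbb E\,|\mathbb E[\sigma_o\mid\sigma_L]|\big)^2\le2|L|\varepsilon^{2r}.$$

**Fact 3.3** ([LP17, Chapter 12]). *Consider multiple Wiener–Itô integrals of tensor products of functions with all moments finite, with respect to a Poisson process of finite intensity. The expectation of a product of such integrals is a sum over partitions of their tensor factors. Every block has size at least two and contains at most one factor from each integral. The weight of a partition is the product, over its blocks, of the integral of the product of the functions in the block against the intensity.*

### 3.3 Semidefinite programs

**Fact 3.4** ([MS16]). *If $U'\sim G(n,d/n)$, then whp*
$$\mathrm{SDP}(U'-\mathbb EU')\le(2+o_d(1))\,n\sqrt d,$$
*where $o_d(1)\to0$ as $d\to\infty$. For every $\eta>0$ there are $\Delta,d_0>0$ such that, if $U\sim\mathrm{SBM}(d,\varepsilon)$ with $d\ge d_0$ and $d\varepsilon^2\ge1+\eta$, then whp*
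$$\mathrm{SDP}\big(U-\tfrac dn\mathbf 1\mathbf 1^\top\big)\ge(2+\Delta)\,n\sqrt d.$$

The second statement is proved there for exactly balanced labels. Rebalancing $o(n)$ labels changes $o(n)$ edges, so it holds in our model as well.

We also use Grothendieck's inequality: $|\langle M,P\rangle|\le2\|M\|_{\infty\to1}$ for every feasible $P$, where $\|M\|_{\infty\to1}=\max_{x,y\in\{\pm1\}^n}x^\top My$.

## 4 Proof of Proposition 2.1: efficient partial matching

Let $\mathsf Q$ be the law of two independent $\mathrm{GW}(\mu)$ trees. Define the correlated law $\mathsf P$ recursively. The roots have $\mathrm{Poisson}(c)$ common children, each carrying an independent pair of subtrees with law $\mathsf P$. Each root also has $\mathrm{Poisson}(\nu)$ private children carrying independent $\mathrm{GW}(\mu)$ trees.

In Section 4.1, asymptotic notation refers to $\mu\to\infty$ with $s$ fixed.

### 4.1 The test on trees

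**Lemma 4.1.** *For $T,S\in\mathcal T$,*
$$\mathbb Ef_Tf_S=\mathbf 1_{T=S},\qquad \mathbb E_{\mathsf P}f_T(t)f_S(t')=s^k\mathbf 1_{T=S},\qquad \mathbb Ef_T^4\le(4k)^{4k}.$$

*Proof.* The children of the roots, with their subtrees, form a Poisson process. By induction, $\mathbb Eg_T=\mathbf 1\{T=\bullet\}$, and (2.1) is the multiple integral of $g_{T_1}\otimes\dots\otimes g_{T_j}$.

Apply Fact 3.3 generation by generation. The expectation of a product of counts becomes a sum over partitions of the edges of the counted trees, with the following constraints. Each block has at least two edges and at most one edge from each tree. The edges in a block are all root edges, or their parent edges lie in one block. A block has weight $c$ if it involves both $t$ and $t'$, and weight $\mu$ otherwise.

For two trees, these partitions are the rooted isomorphisms. This gives the first two identities, since $c/\mu=s$. For four trees with $k$ edges each, there are at most $(4k)^{4k}$ partitions. Each has at most $2k$ blocks, and hence weight at most $\mu^{2k}$. ∎

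**Lemma 4.2.** *For large $\mu$, the probability of passing level $0$ is at least $1/2$ under $\mathsf P$ and at most $\mu^{-4}$ under $\mathsf Q$.*

*Proof.* We have $(4k)^{4k}=\mu^{o(1)}$, so
$$\mathbb E(f_T-h_T)^2\le\mu^{-1/2}\,\mathbb Ef_T^4=\mu^{-1/2+o(1)}.$$
Write $X=X(t)$ and $X'=X(t')$. These are centered compound Poisson vectors. By Lemma 4.1, up to entrywise errors of $\mu^{-1/4+o(1)}$,
$$\mathrm{Cov}(X)=\mathrm{Id},\qquad \mathrm{Cov}_{\mathsf P}(X,X')=s^{k+1}\mathrm{Id}.$$

*True pairs.* The mean of $\langle X,X'\rangle$ is $(1+o(1))Ks^{k+1}$. Its variance is
$$\sum_{T,S}\Big[\mathrm{Cov}(X_T,X_S)\mathrm{Cov}(X_T',X_S')+\mathrm{Cov}(X_T,X_S')\mathrm{Cov}(X_T',X_S)+\kappa_{T,S}\Big].$$
The fourth cumulant $\kappa_{T,S}$ satisfies
$$|\kappa_{T,S}|=c\mu^{-2}\big|\mathbb E_{\mathsf P}[h_T(t)h_S(t)h_T(t')h_S(t')]\big|\le\mu^{-1+o(1)}.$$
Thus the variance is at most $3K$. By Chebyshev's inequality and (2.2), the test fails with probability $O(\log^{-3}\mu)$.

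*Independent pairs.* For a unit vector $a$, the variable $\langle a,X\rangle$ has variance at most $2$ and jumps at most $\sqrt K\mu^{-1/4}\le\mu^{-1/5}$. With $y=6\sqrt{\log\mu}$, Bernstein's inequality gives
$$\mathbb P(|\langle a,X\rangle|\ge y)\le2\mu^{-8}.$$
Apply this to each coordinate of $X'$, and then to $X$ in the direction of $X'$. Except with probability $2(K+1)\mu^{-8}\le\mu^{-4}$, we obtain $|\langle X,X'\rangle|\le y^2\sqrt K$. By (2.2), this is below $Ks^{k+1}/2$. ∎

**Lemma 4.3.** *For large $\mu$ and every $j\ge1$, the probability of passing level $j$ is at least $1-\xi/2$ under $\mathsf P$ and at most $e^{-3^j}$ under $\mathsf Q$.*

*Proof.* Denote the two probabilities by $p_j$ and $\beta_j$. Using only common children gives
$$p_{j+1}\ge\mathbb P(\mathrm{Poisson}(cp_j)\ge3).$$
For large $c$, this is at least $\max(1/2,1-\xi/2)$ whenever $p_j\ge1/2$.

Counting triples of children gives $\beta_{j+1}\le\mu^6\beta_j^3$. Equivalently, $\mu^3\beta_{j+1}\le(\mu^3\beta_j)^3$. The claim follows from $\mu^3\beta_0\le1/e$. ∎

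### 4.2 From trees to graphs

Now fix $\lambda$ and let $n\to\infty$. By (N2), all balls have size $n^{o(1)}$, so dynamic programming implements Step 1 in time $n^{2+o(1)}$. By the coupling in Section 3.1 and Lemma 4.3, a true pair is accepted with probability at least $1-\xi/2-o(1)$. This proves the bound on $\mathbb E|\hat I|$.

Call $u$ *bad* if its radius-$3\ell$ ball in $U$ contains a cycle. Counting short cycles with attached paths shows that the expected number of bad vertices is at most $(2\lambda)^{O(\ell)}=n^{o(1)}$.

Suppose that $(u,v)$ is accepted, that $u\ne v$, and that $u$ is not bad. If their distance in $U$ exceeds $2\ell$, their two balls are disjoint. Otherwise both balls lie in one tree. The path from $u$ to $v$ uses one neighbor of each endpoint, so one of the three accepted pairs of children avoids both of these neighbors.

In either case there are edges $uu'\in G_1$ and $vv'\in G_2$ with the following properties. The descendant trees of $u'$ and $v'$, of depth $\ell-1$, pass level $j_n$. Together with $u$ and $v$, they form two vertex-disjoint trees.

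We count these configurations on (N1) and (N2). Fix shapes $t,t'$, each of size at most $n^{1/10}$. Let $m$ be their total number of edges, and let $i$ be their total number of vertices of depth less than $\ell-1$. Then:

- There are at most $n^{m+4}/(\mathrm{aut}(t)\mathrm{aut}(t'))$ placements, including $u$ and $v$.
- Given $\sigma$, the $m+2$ required edges are present with probability $(\mu/n)^{m+2}\prod_{ww'}(1+\varepsilon\sigma_w\sigma_{w'})$.
- Each of the $i$ interior vertices has no edge, in its own graph, leaving the configuration. On (N1), this contributes the factor $\exp(-\mu i+O(in^{-1/4}))=(1+o(1))e^{-\mu i}$.

The product over edges averages to $1$ over $\sigma$, because the edges form a forest. Also,
$$\mathsf Q(t,t')=\frac{\mu^me^{-\mu i}}{\mathrm{aut}(t)\,\mathrm{aut}(t')}.$$
Summing over the shapes that pass, the expected number of configurations is at most
$$(1+o(1))\mu^2n^2e^{-3^{j_n}}=O(1/n).$$

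Therefore, whp, $\hat\pi$ errs only at bad vertices. By (N2), these errors affect $n^{o(1)}$ edges of $\hat U$. ∎

## 5 Proof of Proposition 2.2: recovery from a partial union

Let $M=U-\frac dn\mathbf 1\mathbf 1^\top$ and $M_0=U-\mathbb E[U\mid\sigma]$. Up to a diagonal matrix with entries $O(1/n)$,
$$M=M_0+\frac{d\varepsilon}{n}\sigma\sigma^\top.$$
The implied constants in the next two estimates are absolute.

**The noise.** Couple $U$ with $U'\sim G(n,d/n)$ so that each pair differs independently with probability $d\varepsilon/n\le\sqrt{2d}/n$. Bernstein's inequality and a union bound over $4^n$ pairs of sign vectors give, whp,
$$\|M_0-(U'-\mathbb EU')\|_{\infty\to1}=O(nd^{1/4}).$$
By Grothendieck's inequality and Fact 3.4,
$$\mathrm{SDP}(M_0)\le(2+o_d(1))n\sqrt d.\tag{5.1}$$

**The missing vertices.** Fix a set $\hat I$ whose complement has size at most $\xi n$, and fix sign vectors $x,y$. The part of $x^\top M_0y$ outside $\hat I\times\hat I$ has variance $O(d\xi n)$. By Bernstein's inequality, it is $O(n\sqrt{d\xi}+n)$ simultaneously for all of the at most $8^n$ choices, whp.

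The corresponding part of the signal is at most $2d\varepsilon\xi n$. The incorrect edges contribute $o(n)$. Hence
$$\|M-\hat M\|_{\infty\to1}=O(\sqrt\xi+d^{-1/2})\,n\sqrt d.\tag{5.2}$$

**Rounding.** Choose $\xi$ small and $d_0$ large in terms of $\Delta$. By (5.2) and Fact 3.4,
$$\langle M,\hat P\rangle\ge\mathrm{SDP}(M)-4\|M-\hat M\|_{\infty\to1}-1\ge(2+3\Delta/4)n\sqrt d.$$
Subtracting (5.1) gives $\frac{d\varepsilon}{n}\sigma^\top\hat P\sigma\ge\frac\Delta2n\sqrt d$. Since $d\varepsilon^2\le2$, we have $\sigma^\top\hat P\sigma\ge\Delta n^2/3$.

Finally, $\mathbb E[\hat\sigma\hat\sigma^\top\mid\hat P]=\frac2\pi\arcsin\hat P$, with the function applied entrywise. The power series of $\arcsin$ has nonnegative coefficients, so the Schur product theorem gives $\arcsin\hat P\succeq\hat P$. We may take $b=\Delta/5$. ∎

## 6 Proof of Proposition 2.3: matching the dense part

Fix a partial injection $\phi$. For $v\in\mathrm{dom}\,\phi$, set $w(v)=1-1/j$ if $v$ lies on a cycle of $\phi$ of length $j$. If $v$ lies on no cycle, set $w(v)=1$. Correct vertices have weight $0$, and incorrect vertices have weight at least $1/2$. Moreover,
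$$a(\phi):=\sum_vw(v)=|\mathrm{dom}\,\phi|-\mathrm{cyc}(\phi),$$
where $\mathrm{cyc}(\phi)$ is the number of cycles.

For a pair $f=uv$ in the domain, let $w(f)=\max(w(u),w(v))$. Call $f$ *good* if both $f$ and $\phi(f)$ belong to $U$. Let $A(\phi)$ be the total weight of the good pairs.

If $\phi$ maximizes (2.3), deleting $W_t=\{v:w(v)>t\}$ from its domain cannot improve the objective. Thus at least $(1+\gamma)|W_t|$ good pairs touch $W_t$. Integrating over $t\in[0,1]$ gives
$$A(\phi)\ge(1+\gamma)a(\phi).\tag{6.1}$$

**An exponential moment.** Given $\sigma$, the edges of $U$ are independent with probabilities at most $L/n$, where $L=2\lambda$. Put $z=n/(2L)$. Then
$$\mathbb Ez^{A(\phi)}\le\sum_{\mathcal F}z^{w(\mathcal F)}\,\mathbb P(\text{all pairs in }\mathcal F\text{ are good}),$$
where $\mathcal F$ ranges over sets of pairs in the domain.

The map $f\mapsto\phi(f)$ is injective. It splits $\mathcal F$ into complete cyclic orbits and maximal nonclosing runs $f,\phi f,\dots,\phi^{i-1}f$. An orbit of length $i$ requires $i$ edges of $U$, and a run of length $i$ requires $i+1$. Different pieces require disjoint sets of edges. The sum is therefore at most the exponential of the total contribution of all possible pieces. There are three kinds.

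- Runs contribute at most $n^2\sum_{i\ge1}z^i(L/n)^{i+1}=Ln$.
- Suppose an orbit has length $i$ and $\phi^i$ fixes both endpoints of its pairs. Then $w(f)\le1-1/i$, so it contributes at most $z^{i-1}(L/n)^i\le L/n$. There are at most $n^2$ such orbits.
- Otherwise $\phi^i$ swaps the endpoints, which are antipodal on one cycle of $\phi$. There are at most $n$ such orbits, each contributing at most $1$.

It follows that $\mathbb Ez^{A(\phi)}\le e^{(2L+1)n}$.

**The union bound.** Assign the images of a domain $D$ one at a time. At each step, at most one choice closes a cycle. Hence
$$\sum_{\mathrm{dom}\,\phi=D}z^{\mathrm{cyc}(\phi)}\le(n+z)^{|D|},\qquad\text{and so}\qquad\sum_\phi z^{-a(\phi)}\le(2L+2)^n.$$
With $t_n=(\log n)^{-1/2}$, Markov's inequality gives
$$\mathbb P\big(\exists\phi:A(\phi)\ge a(\phi)+t_nn\big)\le z^{-t_nn}e^{O(n)}=o(1).$$
By (6.1), whp every maximizer has at most $2t_nn/\gamma_0$ incorrect vertices.

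These vertices touch $o(n)$ edges by (N3). Thus $F_\gamma(S)$ is at least the value of (2.3) minus $o(n)$. That value is at least $\max F_\gamma$. ∎

## 7 Proof of Proposition 2.4: strict improvement

Throughout this section, $c>1$ and $\mu\varepsilon^2\le1$. In particular, $c\varepsilon^2<1$.

### 7.1 A canonical matched set

The giant component of $G(n,c/n)$ has linearly many more edges than vertices [JLR00]. By Fact 3.1, there is $\gamma_0(c)>0$ such that whp this excess in $C$ is at least $3\gamma_0n$.

Draw $\gamma$ uniformly from $[\gamma_0,2\gamma_0]$. Let $\phi$ maximize (2.3), and put $\hat I=\mathrm{dom}\,\phi$. Let $I_\gamma$ maximize $F_\gamma$, with ties broken by a fixed rule, and write $I=I_\gamma$. The set $I$ depends only on $(C,\gamma)$.

**Lemma 7.1.** *There is $\rho(c)>0$ such that whp $|I|\ge\rho n$. Moreover, $|I\triangle\hat I|=o(n)$.*

*Proof.* Comparison with the giant component gives $e_C(I)\ge\gamma_0n$. By contiguity, the sum of the squared degrees of $C$ is whp at most $2(c+c^2)n$. Cauchy–Schwarz gives the first claim.

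Suppose $F_\gamma(S)\ge\max F_\gamma-\tau$, and let $T=I_{\gamma+t}$ with $t>0$. Supermodularity of $e_C$ and optimality of $T$ give
$$e_C(S\cup T)-e_C(S)\ge e_C(T)-e_C(S\cap T)\ge(1+\gamma+t)|T\setminus S|.$$
Thus $F_\gamma(S\cup T)\ge F_\gamma(S)+t|T\setminus S|$, so $|I_{\gamma+t}\setminus S|\le\tau/t$. The same argument, comparing $S$ with $S\cap I_{\gamma-t}$, gives $|S\setminus I_{\gamma-t}|\le\tau/t$.

Taking $\tau=0$ shows that the sets $I_\gamma$ decrease with $\gamma$. Since $\gamma$ is uniform,
$$\mathbb E|I_{\gamma-t}\setminus I_{\gamma+t}|\le2tn/\gamma_0.$$
Apply these bounds to the correct part of $\phi$. By Proposition 2.3, it has $\tau=o(n)$ and differs from $\hat I$ in $o(n)$ vertices. Letting $t\to0$ sufficiently slowly proves the second claim. ∎

### 7.2 The local structure

Flip an independent fair coin for each pair of vertices. These coins split $E_2$ into training edges $E_2^a$ and validation edges $E_2^b$.

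Conditionally on $(C,\gamma)$, define a random tree $\mathbb T$ as follows. A *fresh copy* is the tree of nonbacktracking walks in $C$ from a uniform vertex, with each walk marked according to whether its endpoint is in $I$.

Start with one fresh copy. Recursively, give every vertex $\mathrm{Poisson}(\nu)$ further edges of type $E_1$ and $\mathrm{Poisson}(\nu/2)$ further edges of type $E_2^a$. Each leads to the root of an independent fresh copy. Finally, label $\mathbb T$ by the broadcast process, independently of all types and marks.

**Lemma 7.2.** *For fixed $r$, the radius-$r$ ball of a uniform vertex in $G_1\cup E_2^a$, with its edge types, marks, and labels, can be coupled whp with that of $\mathbb T$.*

*Proof.* We first adapt the argument of [MNS15] to show that the marks do not bias the labels. Choose two independent uniform vertices and an integer $R>r$. Whp their radius-$R$ balls in $C$ are disjoint trees.

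Condition on $(C,\gamma)$ and on all labels outside the interiors of these balls. The law of the remaining labels is proportional to
$$\prod_{uv\in C}(1+\varepsilon\sigma_u\sigma_v)\prod_{uv\notin C}\Big(1-\frac{c(1+\varepsilon\sigma_u\sigma_v)}n\Big).$$
On (N1), the second product is constant in the remaining labels up to a factor $1+o(1)$. Their law is therefore asymptotically that of two independent broadcasts conditioned on their boundaries.

Apply Fact 3.2 to the subtree at each vertex of depth $r$. Since $(c\varepsilon^2)^{R-r}\to0$, the influence of the boundaries on the radius-$r$ balls vanishes as $R\to\infty$. Consequently, given $(C,\gamma)$, the labels on these two smaller balls are asymptotically independent broadcasts.

This gives the first two conditional moments of the frequency of every marked and labeled ball in $C$. By Chebyshev's inequality, the empirical law of these balls is within $o(1)$ of the law obtained by resampling their labels through the broadcast process.

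Now condition on $(\sigma,C,\gamma)$ and explore the remaining edges. From a vertex $v$, the numbers of new $E_1$- and $E_2^a$-edges are asymptotically independent Poisson variables with means $\nu$ and $\nu/2$. Each endpoint $w$ is sampled with weight $1+\varepsilon\sigma_v\sigma_w$. By the preceding paragraph, this amounts to attaching a fresh copy and continuing the broadcast from $v$. Collisions within bounded depth have probability $o(1)$. ∎

### 7.3 Amplifying a few labels

Let $H=G_1\cup E_2^a[I]$. Let $Z$ contain each vertex independently with probability $\delta$.

For $z\in\{\pm1\}^Z$, define $m^z_u$ as follows. If the radius-$r$ ball of $u$ in $H$ is a tree, let $m_u^z$ be the conditional mean of its root label under the broadcast process, given that the labels on $Z$ agree with $z$. Otherwise set $m_u^z=0$. This definition does not use the edge types.

**Lemma 7.3.** *There is $\delta_0(\lambda,s)>0$ with the following property. If $1-\delta_0<\mu\varepsilon^2\le1$, there is $q>0$ such that, for every $\delta>0$ and a suitable fixed $r$,*
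$$\liminf_{n\to\infty}\mathbb E\Big[\frac1n\sum_{u\in I}\sigma_um_u^{\sigma|_Z}\Big]\ge q.$$

*Proof.* By Lemma 7.2, we may work on $\mathbb T$, conditionally on $(C,\gamma)$. Write $o$ for its root and $m_o$ for the estimate. Since the labels are independent of types and marks, $m_o$ remains the conditional mean of $\sigma_o$ when these are also observed in the ball. We may therefore use them to bound its quality.

Fix an integer $R\ge1$. Suppose that $w$ is reached by an $E_1$-edge. Its *exits* are:

- the vertices within distance $R$ of $w$ in its fresh copy, including $w$;
- if $w\in I$, the $E_2^a$-children of $w$ that also lie in $I$.

The *successors* of $w$ are the $E_1$-children of its exits. All these edges belong to $H$. Each successor starts an independent fresh copy, so successors form a branching process.

Put $x=\varepsilon^2$, and let $\Lambda$ be the conditional mean of $\sum_{w'}x^{\mathrm{dist}(w,w')}$, summed over the successors of $w$. Local convergence of $C$ and Lemma 7.1 give, whp,
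$$\Lambda\ge\nu x\Big(\sum_{j=0}^R(cx)^j+\frac{\nu x\rho^2}2\Big)-o(1).$$
At $x=1/\mu$, the main term equals
$$1-s^{R+1}+\frac{(1-s)^2\rho^2}2.$$
Choose $R$ so that this exceeds $1$. By continuity, there are $\delta_0>0$ and $\Lambda_0>1$ such that whp $\Lambda\ge\Lambda_0$ whenever $\mu x>1-\delta_0$.

By (N3) and Markov's inequality, there is a constant $B$ such that the following hold together with probability at least $1/2$: $\Lambda\ge\Lambda_0$, $|I|\ge\rho n$, and the number of successors has conditional second moment at most $B$. Work on this event.

Define
$$Y_0(w)=\frac{\sigma_w\mathbf 1\{w\in Z\}}\delta,\qquad Y_{t+1}(w)=\sum_{w'}\varepsilon^{\mathrm{dist}(w,w')}Y_t(w').$$
Then $\mathbb E[Y_t(w)\mid\sigma_w]=\sigma_w\Lambda^t$. Separating diagonal and off-diagonal terms gives
$$\mathbb EY_{t+1}^2\le\Lambda\,\mathbb EY_t^2+B\Lambda^{2t}.$$
Choose $t$ with $\Lambda_0^{-t}\le\delta$. Iterating the last inequality yields
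$$\Lambda^{-2t}\,\mathbb EY_t^2\le1+\frac B{\Lambda_0-1}=:B'.$$

Let $Y=\mathbf 1\{o\in I\}\Lambda^{-t}\sum_wY_t(w)$, where the sum is over the $E_1$-children of $o$. Then
$$\mathbb E[\sigma_oY]\ge\rho\nu\varepsilon,\qquad \mathbb EY^2\le(\nu+\nu^2)B'.$$
Take $r=1+t(R+1)$, so that $Y$ is determined by the marked ball and its revealed labels. Cauchy–Schwarz gives
$$\mathbb E[\mathbf 1_I(o)\sigma_om_o]=\mathbb E[\mathbf 1_I(o)m_o^2]\ge\frac{(\rho\nu\varepsilon)^2}{(\nu+\nu^2)B'}.$$
This bound does not depend on $\delta$. Outside the chosen event, the same conditional expectation is nonnegative. We may take $q$ to be half of the bound. ∎

### 7.4 Removing the revealed labels

Score each $z\in\{\pm1\}^Z$ by
$$\Psi(z)=\sum_{uv\in E_2^b[I]}m_u^zm_v^z-\frac\nu{4n}\Big(\sum_{u\in I}m_u^z\Big)^2.$$
Condition on $(\sigma,C,E_1,E_2^a,\gamma,Z)$. This fixes $I$ and all the candidates $m^z$. Whp only $O(n)$ pairs are already occupied. Every other pair belongs to $E_2^b$ independently, with probability
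$$(1+O(1/n))\,\frac{\nu(1+\varepsilon\sigma_u\sigma_v)}{2n}.$$

Put $\omega(z)=n^{-1}\sum_{u\in I}\sigma_um_u^z$. The conditional mean of $\Psi(z)$ is $\nu\varepsilon n\,\omega(z)^2/4+O(1)$, and its variance is $O(n)$. Whp there are at most $e^{\delta n}$ candidates. Bernstein's inequality therefore gives, whp,
$$\max_z\Big|\frac{\Psi(z)}n-\frac{\nu\varepsilon}4\omega(z)^2\Big|=O(\sqrt\delta),\tag{7.1}$$
with an implied constant independent of $\delta$ and $r$.

The estimator does not know $I$ or $E_2[I]$. It uses $\hat I$ and
$$\hat E_2=\{uv\subset\hat I:uv\notin G_1,\ \phi(u)\phi(v)\in G_2\},$$
split by the same coins. It computes the corresponding candidates $\hat m^z$ and chooses a maximizer $z_*$ of their scores.

By Proposition 2.3, Lemma 7.1, and (N3), the sets $\hat E_2$ and $E_2[I]$ differ in $o(n)$ edges. Hence all but $o(n)$ of the radius-$r$ balls are unchanged. Thus $\hat m^z$ and $m^z$ agree outside one set of $o(n)$ vertices, for all $z$ simultaneously, and every score changes by $o(n)$.

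Comparing $z_*$ with $\sigma|_Z$ in (7.1) and using Lemma 7.3 gives
$$\mathbb E\,\omega(z_*)^2\ge q^2-O(\sqrt\delta)-o(1).$$
Fix $\delta$ so small that the $O(\sqrt\delta)$ term is at most $q^2/2$. Output independent signs with means $\hat m_u^{z_*}\mathbf 1\{u\in\hat I\}$. Their expected absolute overlap with $\sigma$ is at least $q^2/2-o(1)$. ∎

## 8 Proof of Proposition 2.5: impossibility

We first strengthen the single-graph impossibility result to an exponential bound. The starting point is the second moment calculation of [MNS15].

**Lemma 8.1.** *Suppose $\mu\varepsilon^2\le1$. For every $\delta>0$ there is $\kappa>0$ such that whp*
$$\max_{\tau\in\{\pm1\}^n}\mathbb P\big(|\langle\tau,\sigma\rangle|\ge\delta n\mid G_1\big)\le e^{-\kappa n}.$$

*Proof.* Let $\mathbb Q$ be the law of $G(n,\mu/n)$. Let $L_\sigma$ be the likelihood ratio of $G_1$ given $\sigma$ with respect to $\mathbb Q$, and put $L=\mathbb E_\sigma L_\sigma$. For two label vectors with overlap $q=\langle\sigma,\sigma'\rangle/n$,
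$$\mathbb E_{\mathbb Q}L_\sigma L_{\sigma'}=\prod_{u<v}\Big(1+\frac{\mu\varepsilon^2\sigma_u\sigma_v\sigma_u'\sigma_v'}{n-\mu}\Big)\le O(1)\,e^{nq^2/2}.$$
Two independent uniform vectors have overlap $q$ with probability at most $e^{-n(q^2/2+q^4/12)}$. Therefore
$$D:=\mathbb E_{\sigma,\sigma'}\big[L_\sigma L_{\sigma'}\mathbf 1\{|q|\ge\delta^2/2\}\big]\qquad\text{satisfies}\qquad\mathbb E_{\mathbb Q}D\le O(n)e^{-n\delta^8/192}.$$

The ratio $D/L^2$ is the probability that two independent posterior samples have $|q|\ge\delta^2/2$. Under the SBM,
$$\mathbb P(L<1/n)\le1/n,\qquad \mathbb E\big[DL^{-2}\mathbf 1\{L\ge1/n\}\big]\le n\,\mathbb E_{\mathbb Q}D.$$
Thus $D/L^2$ is exponentially small whp.

Suppose that $\{\sigma:\langle\tau,\sigma\rangle\ge\delta n\}$ has posterior mass $p$. Conditioned on this set, the mean of $\sigma$ has squared norm at least $\delta^2n$. Two independent conditioned samples therefore have mean overlap at least $\delta^2$, and have overlap at least $\delta^2/2$ with probability at least $\delta^2/2$.

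It follows that $p^2\delta^2/2\le D/L^2$ for every $\tau$. Applying this to $\tau$ and $-\tau$ proves the lemma. ∎

Let $N$ be the isomorphism class of the graph $C$ with its vertices colored by $\sigma$.

**Lemma 8.2.** *If $c\le1$, there is a deterministic set $\mathcal N$ of $e^{o(n)}$ classes such that $N\in\mathcal N$ whp.*

*Proof.* Delete each edge of $C$ independently with probability $n^{-1/2}$. The expected number of deletions is $O(\sqrt n)$. The expected number of remaining cycles is at most
$$\sum_{j\ge3}\frac{(1-n^{-1/2})^jc^j(1+\varepsilon^j)}{2j}\le\log n.$$
So whp $C$ becomes a forest after deleting at most $n^{2/3}$ edges.

Since $\mathrm{GW}(c)$ is finite almost surely, only $o(n)$ vertices lie in components larger than $k_n=\lfloor\log\log n\rfloor$. Fix a deterministic $r_n=o(n)$ that bounds their number whp.

There are at most $8^j$ two-colored forests on $j$ vertices, up to isomorphism. The small components of the forest are specified by their multiplicities, for which there are at most $(n+1)^{8^{k_n+1}}$ choices. The large components have at most $8^{r_n+1}$ possibilities. The deleted edges have at most $n^{2n^{2/3}}$ possibilities. The product is $e^{o(n)}$. ∎

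*Proof of Proposition 2.5.* Given $(\sigma,G_1,C)$, each nonedge $uv$ of $G_1$ belongs to $E_2$ independently, with a probability $r_{uv}=O(1/n)$ that depends only on $\sigma_u\sigma_v$. Define a modified law $\mathbb P'$ by sampling $E_2$ with these probabilities on *all* pairs. As before, $G_2$ is a uniform relabeling of $C\cup E_2$.

Given $(\sigma,G_1,C)$, the original law is $\mathbb P'$ conditioned on $E_2\cap G_1=\varnothing$. When $G_1$ has at most $\lambda n$ edges, which holds whp, this condition has probability bounded below by a constant. Hence any event of probability $o(1)$ under $\mathbb P'$ also has probability $o(1)$ under $\mathbb P$.

Under $\mathbb P'$, the relabeled colored graph $(C,\sigma)$ is a uniform member of the class $N$, independent of $(\sigma,G_1)$ given $N$. The relabeled set $E_2$ is generated from its colors alone. Thus $G_2$ can be simulated from $N$ and independent randomness $\zeta$. Every estimator consequently has the form $\hat\sigma=\Gamma(G_1,N,\zeta)$.

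Let $\mathcal E$ be the event of Lemma 8.1, which depends only on $G_1$. The law of $(\sigma,G_1,C)$ is the same under both measures, so
$$\begin{aligned}
\mathbb P'\big(|\langle\hat\sigma,\sigma\rangle|\ge\delta n\big)
&\le\mathbb P(N\notin\mathcal N)+\mathbb P(\mathcal E^c)+\sum_{N_0\in\mathcal N}\mathbb P\big(\mathcal E,\ |\langle\Gamma(G_1,N_0,\zeta),\sigma\rangle|\ge\delta n\big)\\
&\le o(1)+e^{o(n)}e^{-\kappa n}=o(1).
\end{aligned}$$
The same conclusion holds under $\mathbb P$. Since $\delta>0$ is arbitrary, weak recovery is impossible. ∎
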